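# On sums of squares on real K3 surfaces without real points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a K3 surface over $\mathbb R$ without real points, and let $H$ be an ample line bundle on $X$. We show that there are nonzero real sections $c_1,\dots,c_N$ of $3H$ with $c_1^2+\dots+c_N^2=0$, provided $H^2\ge4$. For $H^2=2$ the same holds with $4H$. The constants do not depend on the degree, and neither can be lowered. The main step shows that, along suitable families, such an identity can be lost only where the polarization is the sum of two elliptic pencils which do not descend to $\mathbb R$. We then exclude these loci using periods and lattices.

## 0. Introduction

Let $X$ be a smooth, projective, geometrically connected variety over $\mathbb R$, with an ample line bundle $H$. By Artin's theory, $X(\mathbb R)$ is empty if and only if, for some $k$, there are nonzero real sections $c_i$ of $kH$ with
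$$c_1^2+\dots+c_N^2=0.\tag{0.1}$$
Bounding $k$ is the degree problem for the real Nullstellensatz. For the hypersurface defined by a positive form, it is the degree problem in Hilbert's 17th problem.

The general bound of Lombardi, Perrucci and Roy [13] is a tower of five exponentials. Blekherman, Smith and Velasco [6] found sharp bounds for certificates on curves. For surfaces, Hilbert's method [12] and its extension [5] give bounds on rational and ruled surfaces. We consider K3 surfaces.

**Question.** *Is there one $k$ which works for all polarized real K3 surfaces without real points? What is the least such $k$?*

These surfaces form infinitely many families, so a compactness argument does not apply. Hilbert [12] gives $k=4$ for double planes. Pasechnik [16] obtained $k=4$ for quartics and asked whether $k=3$ is enough there. We know of no published bound which is independent of $H^2$.

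**Theorem.** *Let $X$ be a K3 surface over $\mathbb R$ with $X(\mathbb R)=\emptyset$, and let $H$ be a nef and big line bundle defined over $\mathbb R$.*

*(a) If $H^2\ge4$, then (0.1) has a solution with $k=3$.*

*(b) If $H^2=2$, then (0.1) has a solution with $k=4$.*

*Neither statement is true with a smaller $k$.*

Part (b) and the last sentence follow from Hilbert's results. Our contribution is part (a), uniformly in the degree.

The proof rests on Theorem 2.1.1, which concerns an arbitrary very ample class $D$. Suppose that all divisor classes are invariant under conjugation, and that $X\subset\mathbb P^g$ lies on a semidefinite quadric but on no definite one. We show that this quadric is unique and has rank 4, and that its rulings cut out two elliptic pencils.

The closest earlier result is due to Blekherman, Hauenstein, Ottem, Ranestad and Sturmfels [4], building on [3]. They found Noether–Lefschetz divisors in the boundaries of the cones of sums of squares of ternary sextics and quaternary quartics. Our use of endomorphisms of bundles to decompose a polarization follows the idea of Lazarsfeld and of Green–Lazarsfeld [10].

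In Sect. 3 we apply the Global Torelli Theorem [17] and argue by induction on $H^2$. The case $H^2=4$ uses a reflection group found by Vinberg [19].

## 1. Notations and known results about real K3 surfaces and lattices

### 1.1. Real and quaternionic classes

Throughout, $X$ is a real K3 surface without real points, and $\sigma$ is complex conjugation on $X(\mathbb C)$. Divisor classes and cohomology refer to $X_{\mathbb C}$. We write $B\le A$ if $h^0(A-B)>0$.

A line bundle whose class is invariant under conjugation carries an antilinear lift $\tau$ of $\sigma$ with $\tau^2=\pm1$. We call it *real* or *quaternionic* according to the sign. The real bundles are those defined over $\mathbb R$.

A quaternionic $M$ has cohomology groups of even dimension. By Riemann–Roch, $M^2\equiv0\bmod4$, and $M\cdot\delta$ is odd for every real $\delta$ with $\delta^2=-2$. Two real classes have even intersection number. The fixed part of an invariant linear system is real.

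Put $\mathbb D\mathcal F=\sigma^*\overline{\mathcal F^\vee}$, where $\vee$ denotes the derived dual. A skew-Hermitian form $\mathcal F\to\mathbb D\mathcal F$, together with a real 2-form on $X$, gives a Hermitian form on $H^1(\mathcal F)$.

**Lemma 1.1.1.** *If the form on the bounded complex $\mathcal F$ is nondegenerate, then the form on $H^1(\mathcal F)$ is nondegenerate of signature zero.*

*Proof.* Nondegeneracy is Serre duality. Over $\mathbb R$, the form on $\mathcal F$ defines an element of Balmer's Witt group $W^2(X)$. The functor $R\Gamma$ gives a homomorphism $W^2(X)\to W(\mathbb R)=\mathbb Z$, which sends this element to twice the signature.

No residue field of $X$ is formally real, so the Witt groups of these fields are torsion. By the Gersten–Witt spectral sequence [2], $W^2(X)$ is torsion. ∎

### 1.2. Relations and positive functionals

Let $A$ be a real class. A *relation* in $A$ is a nonzero positive semidefinite tensor in the kernel of
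$$\operatorname{Sym}^2H^0(A)_{\mathbb R}\to H^0(2A)_{\mathbb R}.$$
It can be written as $\sum_{i=1}^N c_i\otimes c_i$ with linearly independent $c_i$ satisfying (0.1). Necessarily $N\ge3$. The relation is *definite* if $N=h^0(A)$.

A *positive functional* for $A$ is an element $\ell\in H^0(2A)_{\mathbb R}^*$ such that the form $\ell(ab)$ on $H^0(A)_{\mathbb R}$ is positive semidefinite and nonzero. By its *kernel* we mean the kernel of this form. The kernel contains the sections of every relation. By separation of convex sets, *$A$ has a definite relation if and only if it has no positive functional.*

Suppose that $A=M+M'$ with $M$ and $M'$ quaternionic. For nonzero $s\in H^0(M)$ and $t\in H^0(M')$, the sections $a=st$ and $b=s\,\tau(t)$ satisfy
$$a\bar a+b\bar b=0.\tag{1.2.1}$$
So $A$ has a relation, and $H^0(M)H^0(M')$ lies in the complexified kernel of every positive functional. All of this also applies to curves.

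**Lemma 1.2.1** (compare [6]). *Let $C$ be a smooth, geometrically connected real curve of genus $g$ without real points. A real line bundle $L$ of degree at least $2g+2$ has no positive functional.*

*Proof.* By a theorem of Witt, $C$ has a quaternionic line bundle. Its degree is congruent to $g+1$ modulo 2. Hence the quaternionic bundles $M$ of degree $g+1$ are Zariski dense in $\operatorname{Pic}^{g+1}C$.

For general $M$, the pairs of divisors in $|M|\times|L-M|$ sweep out an irreducible variety of dimension $\deg L-g$. It maps to $|L|$ with finite fibres, hence dominantly. Therefore the products in (1.2.1) span $H^0(L)$. ∎

### 1.3. Linear systems

We use the following results of Saint-Donat [18]. The letter $E$ denotes an elliptic pencil.

* A complete linear system without fixed components is free. It is either big, with smooth connected general member, or a multiple of some $E$.
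* A nef class is free, unless it is $aE+\delta$, where the $(-2)$-curve $\delta$ is the fixed part and $E\cdot\delta=1$.
* Let $A$ be free and big. Suppose that $A^2\ne2$, that $A\ne2B$ with $B^2=2$, and that $A\cdot E\ge3$ for all $E$. Then $|A|$ contracts the curves orthogonal to $A$, is an isomorphism elsewhere, and has projectively normal image. If moreover $A^2\ge12$ and $A\cdot E\ge4$ for all $E$, the ideal of the image is generated by quadrics.

We also use Clifford's theorem for an integral curve $C$ of arithmetic genus $g$ [8, Appendix]. If $\mathcal L$ is torsion free of rank one and $h^0(\mathcal L),h^1(\mathcal L)\ge2$, then
$$h^0(\mathcal L)+h^1(\mathcal L)\le g+1.\tag{1.3.1}$$
If equality holds, $|\omega_C|$ maps $C$ onto a rational normal curve of degree $g-1$.

**Lemma 1.3.1.** *Let $A$ be free and big. Let $B$ be effective, with $H^1(B)=0$ and $A\cdot B\ge3$. Then $H^0(A)H^0(A+B)=H^0(2A+B)$.*

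*Proof.* Let $C\in|A|$ be general, of genus $g$. Since $H^1(\mathcal O_X)=H^1(B)=0$, it suffices to show that $H^0(K_C)\otimes H^0(K_C+B)\to H^0(2K_C+B)$ is onto. By Green's $H^0$-lemma [9, 4.e.1], this holds if $h^0(K_C-B)\le g-2$. An effective divisor of degree at least 3 imposes at least two conditions on $|K_C|$, so this inequality is satisfied. ∎

**Lemma 1.3.2.** *Let $D=M+M'$ be the sum of two distinct elliptic pencils, and put $W=H^0(M)H^0(M')$. Then $W\cdot H^0(D)$ is a hyperplane in $H^0(2D)$. The functional defining it has kernel exactly $W$.*

*Proof.* Let $\eta\in H^1(-2M)$ be the class of
$$0\to\mathcal O(-2M)\to\mathcal O(-M)^2\to\mathcal O\to0,$$
and define $\eta'$ in the same way. Since $H^1(M)=H^1(M')=0$, multiplication by $\eta$ and by $\eta'$ identifies $H^0(D)/W$ with $H^1(M'-M)$ and with $H^1(M-M')$. By Serre duality, the functional $\eta\eta'\in H^2(-2D)$ has kernel $W$.

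By the base point free pencil trick, $H^0(M')H^0(D)=H^0(D+M')$. By the same trick, the product of this space with $H^0(M)$ has codimension at most $h^1(2M')=1$. ∎

### 1.4. Lattices and periods

Let $\Lambda_\pm$ be the eigenlattices of $\sigma^*$ on $\Lambda=H^2(X(\mathbb C),\mathbb Z)$. The invariant divisor classes are those in $\Lambda_-$. A real K3 surface has no real points exactly when
$$\Lambda_+\cong U(2)\oplus E_8(2),\qquad \Lambda_-\cong U\oplus U(2)\oplus E_8(2),$$
where $E_8$ is negative definite. All such surfaces are equivariantly diffeomorphic. See [15, §3.10] and [7].

The sign of $\tau^2$ is defined for topological line bundles, and gives a character of $\Lambda_-$. It is nontrivial, as one sees from the rulings on a double cover of a definite quadric.

If the sign of a class $z$ is $-1$, then $\tau$ gives quaternionic structures on the kernel and cokernel of the twisted Dolbeault–Dirac operator. So the index $2+z^2/2$ is even [1]. The kernel $\Gamma$ of the character therefore contains all $z$ with $z^2\equiv2\bmod4$. These generate a sublattice of index 2, which must be $\Gamma$.

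With the form $\langle a,b\rangle=a\cdot b/2$ we have
$$\Gamma\cong\langle1\rangle\oplus\langle-1\rangle\oplus U\oplus E_8\cong\langle1\rangle^2\oplus\langle-1\rangle^{10}.\tag{1.4.1}$$
The word *norm* refers to this form. Since quaternionic classes have square divisible by 4, they are exactly the halves of the characteristic vectors of $\Gamma$. By Wall [20], primitive vectors of $\Gamma$ with the same norm and the same type (characteristic or not) are equivalent under $O(\Gamma)$.

Fix $h\in\Gamma$ of norm $d>0$. Put $\Pi=h^\perp\subset\Gamma$, and let $\mathcal H$ be the 10-dimensional hyperbolic space of $\Pi$. A real 2-form on a surface polarized by $h$ has class $y+ix$, with $y\in\Lambda_+\otimes\mathbb R$ and $x\in\Pi\otimes\mathbb R$. Fix a positive $y$ which is *general*, meaning that $y^\perp\cap\Lambda=\Lambda_-$.

By surjectivity of the period map and the Global Torelli Theorem, each $x\in\mathcal H$ determines a real K3 surface $X_x$ without real points. It has a nef real class $H$ given by $h$, and
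$$\operatorname{Pic}X_x=\Lambda_-\cap x^\perp.$$
In particular, all its divisor classes are invariant.

The *mirrors* are the hyperplanes $\delta^\perp$, where $\delta\in\Pi$ has norm $-1$. The class $H$ is ample exactly on their complement $\mathcal H^\circ$. Reflections in the mirrors permute the components of $\mathcal H^\circ$ transitively, and do not change $(X_x,H)$.

By local Torelli, the $X_x$ are locally the fibres of a real analytic family. Moreover, every pair $(X,H)$ with $H$ real, nef and big is a limit of pairs with $y$ general and $H$ ample.

## 2. General results on semidefinite quadrics containing a K3 surface

In this section all divisor classes of $X$ are assumed to be invariant. Then every $(-2)$-curve is real. If an effective divisor $F$ has $h^0(F)=1$, its components are disjoint $(-2)$-curves, because their intersection numbers are even.

### 2.1. Statements

**Theorem 2.1.1.** *Let $D$ be a very ample real class which has both a relation and a positive functional $\ell$. Then $D=M+M'$ for two quaternionic elliptic pencils, and the complexified kernel of $\ell$ is $H^0(M)H^0(M')$.*

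*The relation is unique up to a scalar and has no base points. There is no other decomposition of $D$ into two effective quaternionic classes.*

We deduce this from two propositions.

**Proposition 2.1.2.** *Let $A$ be a real class with a relation. Assume that:*

*(i) no effective class $B\le A$ is quaternionic;*

*(ii) no real class $B\le A$ other than $A$ has a relation.*

*Then $A$ is free and big, and it has a definite relation.*

**Proposition 2.1.3.** *Let $D$ be real and ample, and assume that no effective class $B\le D$ is quaternionic. If some free and big class $A\le D$ has a definite relation, then so does $D$.*

### 2.2. Proof of Proposition 2.1.2

By (ii), a relation in $A$ has no fixed curve.

The rational map given by its sections has a surface as image. Otherwise the map factors through a $\sigma$-stable linear pencil. The base of this pencil maps to a definite quadric, so it has no real points. The class of the pencil is then quaternionic, contrary to (i).

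Thus $A$ is free and big. Suppose that it has a positive functional $\ell$, with kernel $W$. We derive a contradiction in five steps.

**Step 1. Choice of a relation.** We use Dolbeault forms invariant under the real structure. Represent $\ell\in H^2(-2A)$ by a $(0,2)$-form $\lambda$. By Serre duality, $W$ consists of those $w$ for which $w\lambda$ is exact. Choose $\beta_w$, linear in $w\in W$, with $\bar\partial\beta_w=w\lambda$.

Let $R\subset\operatorname{Sym}^2W$ be the kernel of multiplication. Write its elements as $G=\sum G^{ab}w_a\otimes w_b$. Since $H^1(\mathcal O)=0$, there are smooth functions $\Theta(w,w')$ and $\theta_G$ with
$$\bar\partial\Theta(w,w')=w\beta_{w'}-w'\beta_w,\qquad \bar\partial\theta_G=\sum G^{ab}w_a\beta_{w_b}.$$
We take $\Theta$ bilinear and skew, and $\theta_G$ linear in $G\in R$. Put
$$T_Gw=\sum G^{ab}\Theta(w,w_a)w_b-\theta_Gw.$$
Then $\bar\partial(T_Gw)=0$. Modulo exact forms,
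$$\lambda\,T_Gw\equiv-\sum G^{ab}(w\beta_{w_a}-w_a\beta_w)\wedge\beta_{w_b}+\bar\partial\theta_G\wedge\beta_w=0.$$
So $T_G$ is an endomorphism of $W$.

Since $\Theta$ is skew, $G\mapsto T_GG+GT_G^t$ is a vector field on $R$. Its trajectories have the form $P(t)G(0)P(t)^t$ with $P(t)$ invertible, so it preserves the semidefinite cone. After normalizing the trace, we get a flow on a nonempty compact convex set. By Brouwer's theorem the flow has a stationary point.

Write this point as $\sum_{i=1}^Nc_i\otimes c_i$ with independent $c_i$, and let $c$ be the column of the $c_i$. Being stationary means that $T_Gc$ is obtained from $c$ by the sum of a constant skew matrix and a scalar. Absorb these constants into the matrix $\Theta=(\Theta(c_i,c_j))$ and the function $\theta=\theta_G$. With $\beta=(\beta_{c_i})$ we obtain
$$\bar\partial\beta=c\lambda,\quad \bar\partial\Theta=c\beta^t-\beta c^t,\quad \bar\partial\theta=c^t\beta,\quad \Theta c=\theta c.\tag{2.2.1}$$

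**Step 2. An endomorphism.** Let $X^\circ$ be the complement of a finite $\sigma$-stable set containing the zeros of $c$. We enlarge this set when necessary. By (2.2.1), $\Theta$ induces a real, holomorphic, skew endomorphism $\varphi$ of the orthogonal bundle $c^\perp/c$ on $X^\circ$.

Put $b=\theta\beta-\Theta\beta$. Then (2.2.1) gives
$$\bar\partial b=0,\qquad\bar\partial(\Theta^2)=cb^t+bc^t.$$
Since $H^1(-A)=0$, we have $b=\bar\partial e$. Hence the matrix $\Theta^2-ce^t-ec^t$ is constant.

Every value of $c$ is an eigenvector of this matrix. These values form an irreducible set spanning $\mathbb C^N$, so the matrix is a scalar $\mu$. Thus
$$\varphi^2=\mu.$$

**Step 3. We have $\mu=0$.** Otherwise the two eigenbundles of $\varphi$ are isotropic and dual to each other. So $N$ is even, and their preimages $\mathcal F_\pm\subset\mathcal O^N$ are maximal isotropic subbundles.

Let $S$ be the spinor module of the Clifford algebra of $\mathbb C^N$. The spinors annihilated by $\mathcal F_\pm$ form a line subbundle $\mathcal O(-M_\pm)\subset S\otimes\mathcal O$, whose square is $\det\mathcal F_\pm$. Since $\det\mathcal F_+\otimes\det\mathcal F_-=\mathcal O(-2A)$, we get
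$$M_++M_-=A.$$
The inclusion is given by sections $s=(s_\alpha)$ of $M_\pm$, which extend to $X$. So both classes are effective, and they are real by (i).

Give $S$ a Hermitian metric for which real vectors act by self-adjoint operators. At a general point $p$, the vector $v=c(p)$ annihilates $s(p)$, and its adjoint $\bar v$ annihilates $s(\sigma p)$. Since $v\bar v+\bar vv$ is a nonzero scalar, $s(p)$ is orthogonal to $s(\sigma p)$.

In an orthonormal basis this says that $\sum s_\alpha\bar s_\alpha=0$. Hence both $M_+$ and $M_-$ have relations. In particular both are nonzero, and this contradicts (ii).

**Step 4. A self-dual complex.** Now $\varphi^2=0$. Let $I\subset c^\perp/c$ be the saturation of the image of $\varphi$; we allow $I=0$. Let $\widetilde I\subset\mathcal O^N$ be its preimage. It is a real isotropic subbundle on $X^\circ$, of some rank $r\le N/2$.

The map $\varphi$ induces a generically invertible skew map $I^\vee\to I$. Its Pfaffian is a nonzero section of $\det I$. The Plücker coordinates of $\widetilde I$ give a relation in $A-\det I$. By (ii), $\det I$ is trivial. So $\varphi$ is a nondegenerate form on $I^\vee$.

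We must extend this structure over the missing points. Consider the self-dual complex
$$\mathcal E=[\mathcal O(-A)\xrightarrow{\,c\,}\mathcal O^N\xrightarrow{\,c^t\,}\mathcal O(A)]$$
in degrees $-1,0,1$. Let $K:\mathcal O(A)[-1]\to\mathcal E$ be the inclusion.

By (2.2.1), the data $(\lambda,\beta,\Theta,\theta)$ form, up to signs, a cocycle of degree zero in the Dolbeault resolution of
$$\textstyle\bigwedge^2\mathcal E=[\mathcal O(-2A)\to\mathcal O(-A)^N\to\bigwedge^2\mathcal O^N\oplus\mathcal O\to\mathcal O(A)^N\to\mathcal O(2A)].$$
So they define a real skew form on $\mathcal E$. We regard it as a skew-Hermitian form $\Phi:\mathcal E\to\mathbb D\mathcal E$. On $X^\circ$ it is $\varphi$. After scaling by a real constant,
$$\Phi(Ka,Kb)=\ell(a\bar b),\qquad a,b\in H^0(A).\tag{2.2.2}$$

A *model* is a bounded complex $\mathcal F$ with a skew-Hermitian form, together with a map $\pi:\mathcal E\to\mathcal F$. We require that $\pi$ pulls the form back to $\Phi$, and that on $X^\circ$ it is the projection $c^\perp/c\to I^\vee$.

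*Models exist.* Extend $I^\perp$ to a real subsheaf $\mathcal N\subset\mathcal H^0(\mathcal E)$. Let $\mathfrak m$ be the ideal of $X\setminus X^\circ$, and let $\mathcal F_n$ be the cone of $\mathfrak m^n\mathcal N\to\mathcal E$.

A map from $\mathfrak m^n\mathcal N$ to a bounded complex which vanishes on $X^\circ$ vanishes after increasing $n$. Hence $\Phi$ factors through a map $\mathcal F_n\to\mathbb D\mathcal E$. Apply the same fact to the dual of the composite $\mathcal F_n\to\mathbb D(\mathfrak m^n\mathcal N)$. For a larger $n$, we find that $\Phi$ factors through a map $\mathcal F_n\to\mathbb D\mathcal F_n$. Its skew-Hermitian part gives a model.

*A model can be made nondegenerate.* Write $X\setminus X^\circ=Z\sqcup\sigma Z$, which is possible because $X(\mathbb R)=\emptyset$. The cone of $\mathcal F\to\mathbb D\mathcal F$ splits by support as $C_Z\oplus C_{\sigma Z}$. Let $\mathcal F'$ be the fibre of $\mathbb D\mathcal F\to C_{\sigma Z}$.

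The complex $\mathcal F'$ equals $\mathcal F$ off $Z$ and equals $\mathbb D\mathcal F$ off $\sigma Z$. The same is true of $\mathbb D\mathcal F'$. Morphisms between our complexes glue uniquely along this open cover, since negative Ext groups vanish on $X^\circ$. So we get a nondegenerate form on $\mathcal F'$ and an isometric map $\mathcal F\to\mathcal F'$.

Choose a nondegenerate model for which the total length of the sheaves $\mathcal H^j(\mathcal F)$, $j\ge1$, is minimal. We claim that
$$\mathcal H^j(\mathcal F)=0\ \text{ for } j\ge2,\qquad \mathcal H^1(\pi)\ \text{ is onto}.\tag{2.2.3}$$
If not, let $j\ge1$ be the top degree. There is a point $p$ and a map $\mathcal F\to\mathbb C_p[-j]$ which is onto on $\mathcal H^j$ and whose composite with $\pi$ is zero. Its fibre is again a model. Make it nondegenerate, choosing $Z\ni\sigma p$.

At $p$ the length has dropped by one. At $\sigma p$ the new complex is the cone of $\mathbb C_{\sigma p}[j-2]\to\mathcal F$. Its cohomology sheaves in positive degrees are quotients of the old ones. Nothing changes elsewhere. This contradicts minimality and proves (2.2.3).

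By (2.2.3) and self-duality, $\operatorname{Hom}(\mathbb C_p[-j],\mathcal F)=0$ for all $p$ and all $j\le0$. So $\mathcal F$ has no negative cohomology, and $\mathcal H^0(\mathcal F)$ is torsion free.

Therefore the cone $\mathcal U$ of $\pi K$ is a torsion free sheaf of rank $r$ with determinant $A$. It lies in a triangle
$$\mathcal F\to\mathcal U\to\mathcal O(A).\tag{2.2.4}$$
The map $\pi$ induces $\mathcal O^N\to\mathcal U$, which on $X^\circ$ is the surjection onto $\widetilde I^\vee$.

**Step 5. Clifford's theorem.** The dual of $H^2(\mathcal U)$ is $H^0(X^\circ,\widetilde I)$. This is an isotropic subspace of $\mathbb C^N$ defined over $\mathbb R$, so it is zero. Hence $H^2(\mathcal F)=0$, and $H^0(\mathcal F)=0$ by duality.

By Lemma 1.1.1, the form on $H^1(\mathcal F)$ has some signature $(m,m)$. Let $\rho$ be the rank of $H^0(A)\to H^1(\mathcal F)$. By (2.2.2), the image is a nonzero semidefinite subspace. So $1\le\rho\le m$.

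Put $h^0(A)=g+1$. Then (2.2.4) gives
$$h^0(\mathcal U)=g+1-\rho,\qquad h^1(\mathcal U)=2m-\rho\ge\rho.$$

Take $r$ general vectors in $\mathbb C^N$, and let $\mathcal L$ be the cokernel of the resulting map $\mathcal O^r\to\mathcal U$. It is a pure sheaf supported on a curve $C\in|A|$.

The curve $C$ is integral. To see this, resolve the rational map to the Grassmannian defined by $\widetilde I$. Its image is a surface, because the Plücker coordinates form a relation in $A$. On the resolution, the degeneracy curve is smooth, nef and big, hence irreducible.

So $\mathcal L$ is torsion free of rank one on $C$, and
$$h^0(\mathcal L)=h^0(\mathcal U)-r\ge N-r\ge2,\qquad h^1(\mathcal L)=h^1(\mathcal U)+r\ge2.$$
The sum of these numbers is at least $g+1$. Thus equality holds in (1.3.1), and $|A|$ has degree 2 on $C$.

By Sect. 1.3, either $A$ is $B$ or $2B$ with $B^2=2$, or $A\cdot E=2$ for an elliptic pencil $E\le A$. By (i), the class $B$ or $E$ is real. The image of $|A|$ is then a real plane, its Veronese embedding, or a surface containing infinitely many real lines. In each case its real points are Zariski dense. So $A$ has no relation, a contradiction. ∎

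### 2.3. Proofs of Proposition 2.1.3 and Theorem 2.1.1

*Proof of Proposition 2.1.3.* Suppose that $F=D-A\ne0$. We first find a smooth connected real curve $C\le F$ with $A\cdot C\ge4$.

If $F$ moves, take a general real member of its moving part, or of the underlying elliptic pencil. This curve has positive genus, and $A\cdot C$ is positive and even. If $A\cdot C=2$, then $|A|$ maps $C$ onto a real line inside a definite quadric, which is impossible.

If $h^0(F)=1$, let $C$ be a component of $F$, of multiplicity $n$. Then $A\cdot C=D\cdot C+2n\ge4$.

The bundle $L=(A+C)|_C$ has degree at least $2g(C)+2$. All its sections extend to $X$, because $H^1(A)=0$. So $A+C$ is free and big.

Suppose that $A+C$ has a positive functional $\ell$, and let $s_C$ be the equation of $C$. The definite relation in $A$ puts $s_CH^0(A)$ in the kernel of $\ell$. By Lemma 1.3.1, $\ell$ vanishes on $s_CH^0(2A+C)$. So it gives a positive functional for $L$, contrary to Lemma 1.2.1.

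Thus $A+C$ has a definite relation. Repeating this step, we reach $D$. ∎

*Proof of Theorem 2.1.1.* Some effective class $B\le D$ is quaternionic. Otherwise, apply the two propositions to a minimal class $A\le D$ with a relation. They would give a definite relation in $D$.

Pass to the moving parts of $B$ and $D-B$, and replace a multiple of an elliptic pencil by the pencil. We get quaternionic classes $M,M'$ with $M+M'\le D$, each of which is either an elliptic pencil or free and big. Choose such a pair with $(M+M')\cdot D$ maximal. We claim that $F=D-M-M'$ is zero.

Let $\delta\le F$ be a $(-2)$-curve. If $\delta\cdot M\ge3$, then $M+\delta$ is nef and big, and has degree at least 2 on every elliptic pencil. So it is free, contrary to maximality. The same holds for $M'$. Since both intersection numbers are odd,
$$\delta\cdot M=\delta\cdot M'=1,\qquad \delta\cdot F=\delta\cdot D-2\ge0.$$
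So $F$ is nef.

If $F\ne0$, it has a moving part $F_0\ne0$. By maximality, neither $M+F_0$ nor $M'+F_0$ is big. So $M=M'=E$ and $F_0=aE$ for an elliptic pencil $E$. By Sect. 1.3, $F\cdot E\le1$. But $F\cdot E=D\cdot E\ge3$. Hence $F=0$.

Suppose that $M$ is big. Then $M\cdot M'\ge3$. This follows from very ampleness if $M'$ is elliptic, and from the Hodge index theorem otherwise. By Lemma 1.3.1,
$$H^0(M)H^0(D)=H^0(2M+M').$$
The product of this space with $H^0(M')$ is $H^0(2D)$. For big $M'$ this is Lemma 1.3.1 again. For elliptic $M'$ it is the pencil trick, since $H^1(2M)=0$. By (1.2.1) we get $\ell=0$, a contradiction.

So $M$ and $M'$ are elliptic pencils, and Lemma 1.3.2 gives the kernel of $\ell$. This kernel maps $X$ onto a smooth quadric surface, without base points. So it carries only one relation.

Any other decomposition of $D$ into effective quaternionic classes gives this same relation by (1.2.1). Its summands are therefore the two rulings of the quadric. ∎

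## 3. The case $D=3H$

### 3.1. Reduction to hyperplanes in the period space

We prove part (a) of the Theorem by induction on $d=H^2/2\ge2$. We may use part (b), which is proved independently in Sect. 3.4.

Suppose that $H=sH_0$ with $s\ge2$ and $H_0$ real. Then a relation in $3H_0$ or $4H_0$ gives one in $3H$. So we assume that $h$ is primitive in $\Gamma$.

In families, $H^0(3H)$ and $H^0(6H)$ form vector bundles, and the multiplication map is onto. So having a relation is a closed condition, and having a definite relation is an open one. By Sect. 1.4, it suffices to treat the surfaces $X_x$ with $x\in\mathcal H^\circ$.

Let $\mathcal G\subset\mathcal H^\circ$ be the set where $3H$ has a relation. Let $\mathcal B\subset\mathcal H^\circ$ be the set where it has a positive functional. These sets are closed in $\mathcal H^\circ$ and cover it.

**Lemma 3.1.1.** *The set $\mathcal G$ meets every component of $\mathcal H^\circ$.*

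*Proof.* By the reflections it suffices to show that $\mathcal G\ne\emptyset$. Use coordinates in the summand $\langle1\rangle\oplus\langle-1\rangle\oplus U$ of (1.4.1). Put $w=(1,1;0,0)$, so that $M=w/2$ is quaternionic and isotropic.

If $h$ is not characteristic, we may take $h=(d,0;1,(d-d^2)/2)$. Then $M\cdot h=d$. The class $M$ is algebraic on the hyperplane $(w-h)^\perp$. This is not a mirror, since $w-h$ is primitive of norm $-d$.

If $h$ is characteristic, then $8\mid d$ and there are no mirrors. We may take $h=(1,-1;2,d/4)$, so that $M\cdot h=2$.

In both cases $M$ and $3H-M$ are effective wherever $M$ is algebraic, by Riemann–Roch. Now apply (1.2.1). ∎

It remains to prove that $\mathcal G\cap\mathcal B=\emptyset$. Suppose that $x$ lies in both sets. Take $M,M'$ from Theorem 2.1.1 and put
$$V=M-M'=2M-3h\in\Pi,\qquad M\cdot M'=9d,\qquad\langle V,V\rangle=-9d.$$
The vector $V$ is characteristic for $\Pi$. Since $M$ is primitive,
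$$V\notin3\Pi.\tag{3.1.1}$$
Let $\mathcal W$ be the component of $V^\perp\cap\mathcal H^\circ$ containing $x$.

**Lemma 3.1.2.** *We have $\mathcal W\subset\mathcal B$. At each point of $\mathcal W$, the classes $M,M'$ are elliptic pencils, and they form the only decomposition of $3H$ into effective quaternionic classes.*

*Proof.* By Riemann–Roch and (1.2.1), $\mathcal W\subset\mathcal G$. So the second assertion holds on $\mathcal W\cap\mathcal B$, by Theorem 2.1.1.

Near a point of $\mathcal W\cap\mathcal B$, the classes $M$ and $M'$ remain elliptic pencils along $\mathcal W$. The form of Lemma 1.3.2 is real, varies continuously and has constant rank. So it remains semidefinite. Thus $\mathcal W\cap\mathcal B$ is open and closed in $\mathcal W$. ∎

We show that such a $\mathcal W$ cannot exist.

### 3.2. Degree 4

Let $d=2$. Then $\Pi=\langle2\rangle\oplus\langle-1\rangle^{10}$, with basis $u,e_1,\dots,e_{10}$. Write points of $\mathcal H$ as $u-\sum x_ie_i$, and regard vectors as affine functions of the $x_i$. We have
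$$V=au-\sum b_ie_i,\qquad V(x)=2a-\sum b_ix_i,\qquad 2a^2-\sum b_i^2=-18,$$
and all the $b_i$ are odd.

Consider the group generated by reflections in the vectors of norm $-1$ and $-2$. Vinberg's algorithm [19], started at $u$, gives the roots
$$\alpha_i=e_i-e_{i+1}\ (1\le i\le9),\quad e_{10},\quad \alpha_0=u-e_1-\dots-e_4,\quad u-2e_1,\quad \kappa=2u-\sum e_i.$$
They bound the polytope
$$P:\quad 1\ge x_1\ge\dots\ge x_{10}\ge0,\qquad x_1+\dots+x_4\le2,\qquad\sum x_i\le4.$$
On $P$ we have
$$\sum x_i^2\le\sum_{i\le4}x_i(x_i-x_4)+4x_4\le2.$$
So $P$ has finite volume, the algorithm stops, and $P$ is a fundamental chamber.

By (3.1.1), $V$ is not proportional to a root. After a change of basis we may therefore assume that $\mathcal W$ meets the interior of $P$.

**Lemma 3.2.1.** *If $V$ takes both signs on a facet of $P$ whose root $\alpha$ has norm $-2$, then $\langle V,\alpha\rangle=0$.*

*Proof.* The set $\mathcal W$ contains a point in the relative interior of this facet. There, reflection in $\alpha$ turns $M,M'$ into another effective quaternionic decomposition of $3H$. By Lemma 3.1.2, the reflection sends $V$ to $\pm V$. Since $V$ is not proportional to $\alpha$, it is fixed. ∎

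Put $\lambda_j=\langle V,\alpha_j\rangle$ and $J=\{j:\lambda_j\ne0\}\subset\{0,\dots,9\}$. The vector $\kappa$ is orthogonal to all the $\alpha_j$. So $J\ne\emptyset$ and
$$V=v\kappa+\sum_{j\in J}\lambda_jg_j,$$
where
$$g_0=1,\qquad g_j=j-\sum_{i\le j}x_i\ \ (1\le j\le3),\qquad g_j=\sum_{i>j}x_i\ \ (4\le j\le9).$$
The functions $g_j$ and $\kappa=4-\sum x_i$ are nonnegative on $P$.

Any two facets $\alpha_i,\alpha_j$ meet in codimension 2. The vector $V$ is not in the span of $\alpha_i,\alpha_j$, since no $b_k$ vanishes. So $V$ has the same sign on all the facets $\alpha_j$ with $j\in J$. We may assume that
$$V\le0\ \text{ on the facets }\alpha_j,\ j\in J.\tag{3.2.1}$$

To list the vertices of $P$, put $t_j=x_j-x_{j+1}\ge0$, with $x_{11}=0$. The other inequalities become
$$\text{(I)}\ \sum t_j\le1,\qquad\text{(II)}\ \sum\min(j,4)\,t_j\le2,\qquad\text{(III)}\ \sum jt_j\le4.$$
We have $j\le3\min(j,4)-2$, with equality only for $j=1,10$. So (I) and (III) are both equalities at just one point, where (II) is an equality too. The vertices are therefore:

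* the origin $o$;
* the points $p_j$, where only $t_j$ is nonzero; these lie on the facet $\alpha_0$ exactly for $2\le j\le8$;
* the points $q_j$ for $j\ge3$, where only $t_1,t_j$ are nonzero and (I), (II) are equalities;
* the points $r_{ij}$ for $i\le7$, $j\ge9$, where only $t_i,t_j$ are nonzero and (II), (III) are equalities.

The point $p_2=(1,1,0,\dots,0)$ lies on every facet $\alpha_j$ except $\alpha_2$. The point $p_8=(\frac12,\dots,\frac12,0,0)$ lies on every facet $\alpha_j$ except $\alpha_8$.

Choose a vertex $p$ with $V(p)>0$. By (3.2.1), it lies on no facet $\alpha_j$ with $j\in J$. We go through the possibilities.

1. **$J=\{0\}$.** This includes $p=o$ and $p=p_{10}$. All the $b_i$ equal some $b$, and $a^2-5b^2=-9$. Then 3 divides $a$ and $b$, contrary to (3.1.1).

2. **$p=p_j$ with $4\le j\le8$, or $p=q_j$ with $j\ge4$.** The $g_i$ with $i\in J$ vanish at $p$ and at $p_2$. So $v>0$ and $V(p_2)=2v>0$, contrary to (3.2.1).

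3. **$p=p_3$ or $p=q_3$.** Here $V(p_2)=V(p)>0$, contrary to (3.2.1).

4. **$p=p_9$.** Here $J\subset\{0,9\}$ and $V(p_8)=V(p)>0$, contrary to (3.2.1).

5. **$p=r_{ij}$.** Here $J\subset\{i,j\}$ and $V(p)=\lambda_ig_i(p)$. So $\lambda_i>0$ and $V(p_8)=\lambda_ig_i(p_8)>0$, contrary to (3.2.1).

6. **$p=p_1$ and $1\in J$.** Here $b_2=\dots=b_{10}=b$. Put $m=V(p_1)=2a-b_1>0$. By (3.2.1) at $o$ and at $p_2$, we have $a\le0$ and $m\le b$. The norm equation is
$$2a^2-4am+m^2+9b^2=18.$$
It forces $b=m=1$ and $a^2-2a=4$, which has no integral solution.

7. **$p=p_2$.** Here $V=v\kappa+\lambda_2g_2$, with $v>0$ an integer. By (3.2.1) at $p_{10}$, we have $\lambda_2<0$. The norm equation is $v(v-2\lambda_2)=9$, so $v=1$ and $\lambda_2=-4$. Then $V(p_1)=-1$ and $V(p_2)=2$. So $V$ takes both signs on the facet $x_1=1$. But $\langle V,u-2e_1\rangle=2$, contrary to Lemma 3.2.1.

This proves part (a) for $H^2=4$.

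### 3.3. Degree at least 6

Let $d\ge3$, and assume part (a) in degree $2d-2$.

**Lemma 3.3.1.** *A point $x_0\in\mathcal H$ which lies on exactly one mirror is not in the closure of $\mathcal B$.*

*Proof.* Let $\delta$ be the unique curve on $X_{x_0}$ orthogonal to $H$. We first check that $H-\delta$ is nef.

If it is not, some $(-2)$-curve $\delta'$ has $\delta'\cdot\delta>\delta'\cdot H\ge2$. Then $\delta'$ is orthogonal to $H-s\delta$ for some $0<s<1$. The space $(H-s\delta)^\perp$ is negative definite, and the projection of $\delta$ to it has square
$$-2-\frac{4s^2}{H^2-2s^2}\ge-3.$$
So $(\delta\cdot\delta')^2\le6$, a contradiction.

The class $3H-\delta=2H+(H-\delta)$ is therefore very ample, by Sect. 1.3. By induction, $3(H-\delta)$ has a relation. So $3H-\delta$ has a relation with a fixed curve. By Theorem 2.1.1 it has no positive functional, and hence it has a definite relation.

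The system $|3H|$ maps $X_{x_0}$ onto a surface $\overline X\subset\mathbb P^g$ with one node $p$. The relation just found gives a semidefinite quadric $Q_0\supset\overline X$ whose only real point is $p$.

There is no elliptic pencil $E$ with $H\cdot E=1$. Such an $E$ would be quaternionic, so $\delta\cdot E\ge1$, whereas $(H-\delta)\cdot E>0$. Thus the ideal of $\overline X$ is generated by quadrics.

Choose $g-3$ real quadrics in this ideal with independent differentials at $p$. Near $p$ they cut out a smooth threefold $Y_0$. The restriction $Q_0|_{Y_0}$ has a nondegenerate minimum at $p$, so it is a local equation of $\overline X$ in $Y_0$.

Extend all these quadrics to the nearby surfaces $X_x$. By flatness, near $p$ the image of $X_x$ is $Y_x\cap\{Q_x=0\}$. For $x\in\mathcal H^\circ$ it has no real points. So, in an affine chart, the local minimum of $Q_x$ on $Y_x(\mathbb R)$ is positive.

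Subtract from $Q_x$ the combination of the $g-3$ quadrics given by the Lagrange multipliers at this minimum. The multipliers tend to zero as $x\to x_0$. The resulting quadratic polynomial has positive definite Hessian and positive critical value. It is therefore a definite relation, and $x\notin\mathcal B$. ∎

Suppose that $\mathcal W$ is not the whole hyperplane $V^\perp$. Let $x_0$ be a very general point of one of its facets. Then $\Pi\cap x_0^\perp$ is negative definite of rank 2 and contains $V$.

If two mirrors passed through $x_0$, this lattice would have an orthogonal basis $\delta_1,\delta_2$ of vectors of norm $-1$. Then
$$V=b_1\delta_1+b_2\delta_2,\qquad b_1^2+b_2^2=9d.$$
So 3 would divide $b_1$ and $b_2$, contrary to (3.1.1). Thus $x_0$ lies on exactly one mirror, and Lemma 3.3.1 contradicts Lemma 3.1.2.

Hence $\mathcal W=V^\perp$. In particular, $M$ and $M'$ are nef at every point of $V^\perp$. The next lemma excludes this.

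**Lemma 3.3.2.** *There is a point of $V^\perp$ orthogonal to some $\delta\in\Gamma$ with $\delta^2=-2$ and $\delta\cdot M>0>\delta\cdot M'$.*

*Proof.* Put $n=M\cdot M'=9d$. Let $S$ be the primitive closure of $\mathbb ZM+\mathbb ZM'$ in $\Lambda_-$. It has a basis $M,\ (M'+aM)/m$ with $\gcd(a,m)=1$. Since $S$ is even, $m^2\mid n$.

The vectors $2M,2M'$ span a sublattice of index $2m$ in $S\cap\Gamma$. Since $\Gamma$ is unimodular, the image of
$$\Gamma\to\mathbb Z^2,\qquad z\mapsto(z\cdot M,\ z\cdot M')$$
has index $2m$. Its first coordinate takes all values, because $2M$ is primitive in $\Gamma$. So there is $z\in\Gamma$ with
$$z\cdot M=1,\qquad z\cdot M'=-j,\qquad 0<j\le2m<n.$$
The norm of $z$ is odd, since $2M$ is characteristic.

The lattice $S^\perp\cap\Gamma$ is even of signature $(1,9)$. Its discriminant group has at most two generators. By [15, Corollary 1.13.5] it contains $U$, and this copy of $U$ splits off from $\Gamma$. Changing the $U$-component of $z$, we get a vector $\delta$ of norm $-1$ with the same products with $M$ and $M'$.

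The projection of $\delta$ to $S^\perp\otimes\mathbb R$ has square $-2+2j/n<0$. So it is orthogonal to a point of $V^\perp$. ∎

At this point either $\delta$ or $-\delta$ is effective, so $M$ and $M'$ cannot both be nef. Therefore $\mathcal G\cap\mathcal B=\emptyset$. By Lemma 3.1.1, $\mathcal G=\mathcal H^\circ$. Part (a) is proved. ∎

### 3.4. Degree 2, and sharpness

Let $H^2=2$. By closedness we may assume that $H$ is ample. Then $X$ is a double plane $w^2=-f$, where $f$ is a positive sextic.

By Hilbert's theorem on ternary forms [12], there is a nonzero quadratic form $q=\sum l_i^2$ such that $qf=\sum p_j^2$. Then
$$\sum(l_iw)^2+\sum p_j^2=0$$
is a relation in $4H$. This proves part (b).

A relation in $3H$ on this double plane would write $f$ as a sum of squares. Likewise, a relation in $2H$ on a quartic surface $\{f=0\}$, with $f$ positive, would write $f$ as a sum of squares.

By Hilbert [11], there are nonnegative ternary sextics and quaternary quartics which are not sums of squares. The cones of sums of squares are closed, so these forms can be chosen positive and nonsingular. Hence neither constant can be lowered. ∎

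For surfaces in projective space, part (a) has a concrete form. Let $X\subset\mathbb P^g$ be a smooth K3 surface embedded by a complete linear system. *Then $X$ has no real points if and only if its ideal contains a sum of squares of real cubic forms which do not all vanish on $X$.* For $g=3$, passing to the limit gives the quadratic multiplier asked for in [16].

## 4. Remaining questions

Theorem 2.1.1 does not use divisibility of $D$, so it also applies to $H$ and $2H$ when they are very ample.

The class $H$ itself can fail to have a relation in arbitrarily large degree. Take a double cover $w^2=-f$ of $\mathbb P^1\times\mathbb P^1$, with $f$ positive of bidegree $(4,4)$, and let $H$ be the pullback of $\mathcal O(1,m)$. All sections of $H$ come from $\mathbb P^1\times\mathbb P^1$, whose real points are dense.

We have not determined whether $2H$ suffices once $H^2$ is large. Our argument also gives no bound on the number $N$ of squares beyond $N\le h^0(kH)$.
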